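\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Coh}{\mathcal{C}oh}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Flagged sheaves of bounded Harder--Narasimhan type]{Fine projective moduli spaces of flagged sheaves of bounded Harder--Narasimhan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

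\begin{abstract}
Let $\tau$ be the Harder--Narasimhan type of a coherent sheaf of positive dimension, not necessarily pure, on a complex projective scheme. We construct a fine projective moduli space of stable pairs consisting of a sheaf $F$ and a complete flag in $H^0(F(n))$. The sheaves which occur are exactly those whose Harder--Narasimhan polygon lies on or below that of $\tau$, and the universal family is everywhere versal. With partial flags the construction gives a corrected form of the theorem of Hoskins and Kirwan on $n$-rigidified sheaves. Some extra data is unavoidable, and we determine the least relative dimension of a flat cover of the stack of these sheaves by a projective scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a complex projective scheme with a very ample line bundle $\cO(1)$. The semistable sheaves on $W$ with a given Hilbert polynomial have a projective coarse moduli space \cite{simpson}, and the remaining sheaves are sorted into strata by their Harder--Narasimhan types. For a type $\tau$ of pure sheaves, Hoskins and Kirwan \cite{hk} considered sheaves $F$ of type $\tau$ with an $n$-rigidification, which is a splitting of the filtration of $H^0(F(n))$ induced by the Harder--Narasimhan filtration. Their main theorem (\cite{hk}, Theorem 8.20) asserts that the functor of $n$-rigidified sheaves of type $\tau$ which are semistable for a parameter $\theta$ is corepresented by a projective scheme.

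Later work has concentrated on removing the rigidification, using non-reductive geometric invariant theory (GIT) and its analogues for stacks; see \cite{bhk,jackson,qiao,hj,modin}, and \cite{hhj,cm} for the most general results. These constructions treat one stratum at a time. They require either a hypothesis on unipotent automorphism groups or a further stratification, and in the latter case the moduli spaces are in general only quasi-projective.

In this paper we keep projectivity and remove the restrictions on the sheaves. An $n$-rigidification is the same as a flag in $H^0(F(n))$ opposite to the Harder--Narasimhan flag. A flag in $H^0(F(n))$ still makes sense when the type of $F$ jumps, and it can be refined to a complete flag. For any type $\tau$ of positive dimension and $n\gg0$ we define a stability condition for sheaves with a complete flag, and our main result (Theorem \ref{main}) is that
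\begin{enumerate}
\item[(i)] the functor of stable flagged sheaves is \emph{represented} by a projective scheme $M$;
\item[(ii)] a sheaf occurs in $M$ \emph{if and only if} its Harder--Narasimhan polygon lies on or below that of $\tau$, and the morphism from $M$ to the stack of sheaves is smooth;
\item[(iii)] the sheaves of type exactly $\tau$ form a closed subscheme of $M$, on which the flag refines an $n$-rigidification.
\end{enumerate}
Thus the type need not be fixed, the sheaves need not be pure, no condition such as $\theta$-semistability is imposed on them, and there is a universal family without any coprimality assumption. In particular the stack of sheaves of positive dimension has an atlas consisting of projective schemes, and so does each of its Harder--Narasimhan strata.

With partial flags we obtain projective moduli spaces of $n$-rigidified sheaves (Theorem \ref{rigthm}). Here the statement in \cite{hk} needs a correction: semistability must be tested only on subsheaves compatible with the rigidification, and without this change the moduli space need not be projective (Example \ref{counter}). One would most like a theorem with no extra data at all, but this is false (Example \ref{nonsep}). We determine how close to it one can come: the stacks in (ii) and (iii) have flat covers by projective schemes of relative dimension $\max_F\dim\End(F)$, and no smaller value is possible (Theorem \ref{optimal}).

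Several of the ideas we use are due to others. The weights on our flags are those of the Hesselink index computed in \cite{hk} (see \cite{hoskins} for impure sheaves), used as in the shifting trick of symplectic reduction. It is well known that unstable sheaves occur in moduli spaces of pairs and coherent systems \cite{lepotier,thaddeus}, where the parameter bounds the maximal slope. Complete flags of sections with small weights on semistable sheaves are used for wall-crossing in \cite{mochizuki,joyce}. We pass to quiver representations as in \cite{ack}, and the slicing argument in $\S$\ref{params} is adapted from \cite{kv}. The main new step is to show that suitable weights cut out exactly the sheaves below a prescribed polygon (Propositions \ref{boundary} and \ref{general}).

The paper is arranged as follows. In $\S$\ref{polygons} we define polygons for arbitrary coherent sheaves, and $\S$\ref{bounded} contains the boundedness results we need. In $\S$\ref{flagged} we construct projective moduli spaces of flagged sheaves, and in $\S$\ref{generalflags} we study a general flag on a fixed sheaf. The relation with $n$-rigidifications is explained in $\S$\ref{rigidified}. Finally in $\S$\ref{moduli} we prove the main theorem and count the extra parameters.

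\section{Harder--Narasimhan polygons}\label{polygons}

Schemes are of finite type over $\mathbb{C}$ and sheaves are coherent. There is no loss in taking $\cO(1)$ very ample: if only $\cO(k)$ is very ample, we write $n=kn'+j$ with $0\le j<k$ and work with $F(j)$ and $\cO(k)$.

Polynomials in $\mathbb{R}[x]$ are ordered by their values for $x\gg0$. We write $r_d(Q)$ for $d!$ times the coefficient of $x^d$ in $Q$, and $r_d(F)=r_d(P(F))$, where $P(F)$ is the Hilbert polynomial of $F$. A nonzero sheaf $F$ of dimension $d$ has multiplicity $r_d(F)$ and reduced Hilbert polynomial $p(F)=P(F)/r_d(F)$. For reduced polynomials we write $p\succ p'$ if $\deg p<\deg p'$, or if the degrees agree and $p>p'$.

Let $T_d(F)$ be the largest subsheaf of $F$ of dimension at most $d$, with $T_{-1}(F)=0$. The Harder--Narasimhan filtrations of the pure sheaves $T_d(F)/T_{d-1}(F)$ combine to give the unique filtration
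\[0=F^{(0)}\subsetneq F^{(1)}\subsetneq\dots\subsetneq F^{(s)}=F\]
whose quotients $F_i$ are pure and semistable with $p(F_1)\succ\dots\succ p(F_s)$; see \cite{rudakov,hoskins}. The type of $F$ is $(P(F_1),\dots,P(F_s))$.

Throughout we fix a type $\tau=(P_1,\dots,P_s)$, with multiplicities $m_i$ and reduced polynomials $p_i=P_i/m_i$. We put $P^{(i)}=P_1+\dots+P_i$ and $P=P^{(s)}$, and we assume that $e=\deg P\geq1$.

The \emph{polygon} of $\tau$ is the broken line $\Pi$ in $\mathbb{R}[x]$ with vertices $P^{(0)}=0,P^{(1)},\dots,P^{(s)}$. For $0\le d\le e$ and real $\rho\geq0$, let $\Pi_d(\rho)$ be the largest point $Q$ of $\Pi$ with $\deg Q\le d$ and $r_d(Q)\le\rho$. When $d$ is understood, we write $P_\alpha,\dots,P_\beta$ for the terms of $\tau$ of degree $d$. Let $R_d$ be the sum of their multiplicities, so that $R_d=0$ if there are none. If $R_d>0$ then $\Pi_d$ runs from $P^{(\alpha-1)}$ to $P^{(\beta)}$ on $[0,R_d]$ with successive slopes $p_\alpha>\dots>p_\beta$. In all cases it is constant on $[R_d,\infty)$, and so it is concave.

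\begin{defn}
We write $F\le\tau$ if $P(F)=P$ and
\begin{equation}\label{below}
P(A)\le\Pi_d(r_d(A))
\end{equation}
for all $d$ and all subsheaves $A\subseteq F$ of dimension at most $d$.
\end{defn}

It is enough to check (\ref{below}) for $A\neq0$ and $d=\dim A$, and it implies $r_d(A)\le R_d$. Intersecting $A$ with the Harder--Narasimhan filtration shows that every sheaf of type $\tau$ satisfies $F\le\tau$. By applying this to the type of $F$ and using concavity, we see that in general it suffices to check (\ref{below}) on the terms of the Harder--Narasimhan filtration. So $F\le\tau$ means that the polygon of $F$ lies on or below $\Pi$; for pure types this is the order used in \cite{shatz,nitsure}.

\begin{lemma}\label{vertex}
Let $F\le\tau$ and $1\le i\le s$. Then $F$ has at most one subsheaf $A$ with $P(A)=P^{(i)}$, and such a subsheaf satisfies $\Hom(A,F/A)=0$. If there is one for every $i$, then $F$ has type $\tau$.
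\end{lemma}
\begin{proof}
Let $d=\deg P_i$. By concavity, every $B\subseteq F$ of dimension at most $d$ satisfies
\[P(B)-P(A)\le(r_d(B)-r_d(A))\,p_i,\]
with strict inequality if $r_d(B)>r_d(A)$. Taking $B\subsetneq A$ shows that every nonzero quotient of $A$ has reduced polynomial $\succeq p_i$. Taking $B\supsetneq A$ shows that every nonzero subsheaf of $F/A$ has reduced polynomial $\prec p_i$; for those of dimension greater than $d$ this holds by definition. Hence $\Hom(A,F/A)=0$, and $A$ is the term of the Harder--Narasimhan filtration of $F$ formed by the factors $G$ with $p(G)\succeq p_i$.

Suppose there is such a subsheaf $A_i$ for every $i$. Each Harder--Narasimhan factor $G$ of $A_i/A_{i-1}$ has $P(G)-r_d(G)p_i\ge0$, with equality only if $p(G)=p_i$. These differences add up to $P_i-m_ip_i=0$, so $A_i/A_{i-1}$ is semistable.
\end{proof}

As in \cite{hk}, a flat family of sheaves \emph{has type $\tau$} if it has a filtration whose quotients are flat families of semistable sheaves with Hilbert polynomials $P_1,\dots,P_s$. For pure sheaves the next statement is contained in \cite{nitsure}.

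\begin{cor}\label{closed}
Let $\cF$ be a flat family over $S$ whose members are all $\le\tau$. There is a closed subscheme $S_\tau\subseteq S$ such that a morphism $S'\to S$ factors through $S_\tau$ if and only if the pullback of $\cF$ has type $\tau$. The filtration of the pullback is then unique.
\end{cor}
\begin{proof}
The relative quot scheme $\Quot_S(\cF,P-P^{(i)})$ is projective over $S$. By Lemma \ref{vertex} each of its fibres is empty or a reduced point, so it is a closed subscheme of $S$. Inside the intersection of these subschemes, let $S_\tau$ be the closed subscheme on which the universal kernels are nested. The successive quotients are flat over $S_\tau$, and their fibres are semistable by Lemma \ref{vertex}.
\end{proof}

\section{Boundedness}\label{bounded}

For a sheaf $E$ of dimension at most $e$ we define its \emph{size} by
\[\|E\|=\max_{0\le j\le e}h^0(E|_{H_1\cap\dots\cap H_j}),\]
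where $H_1,\dots,H_e$ are general hyperplanes. By semicontinuity any $E$-regular sequence of hyperplanes gives an upper bound for $\|E\|$. We have $\|E|_H\|\le\|E\|$ for general $H$. Since a short exact sequence stays exact on general hyperplanes, we also have
\[\|E'\|\le\|E\|\le\|E'\|+\|E/E'\|\qquad\text{for }E'\subseteq E.\]
The \emph{slope} of a sheaf of dimension $d\ge1$ will mean the coefficient of $x^{d-1}$ in its reduced Hilbert polynomial. We use the following theorems of Kleiman, of Le Potier and Simpson, and of Grothendieck (\cite{hl}, Theorems 1.7.8 and 3.3.1 and Lemma 1.7.9).
\begin{enumerate}
\item[(K)] Sheaves with a fixed Hilbert polynomial and bounded size form a bounded family.
\item[(LS)] The size of a pure sheaf of dimension $d\ge1$ is bounded in terms of $d$, its multiplicity and an upper bound for the slopes of its subsheaves.
\item[(G)] Given a bounded family of sheaves of dimension $d\geq1$, their quotients which are pure of dimension $d$ and have slope bounded above form a bounded family.
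\end{enumerate}

\subsection{An estimate for sections}
The proof of the following lemma is modelled on Mumford's bound for regularity (\cite{mumford}, Lecture 14). The sheaves in it need not form a bounded family.

\begin{lemma}\label{sections}
Fix an integer $b$ and $Q\in\mathbb{Q}[x]$. For all sufficiently large $n$, every sheaf $E$ of dimension at most $e$ with $\|E\|\le b$ and $P(E)<Q$ satisfies $h^0(E(n))<Q(n)$.
\end{lemma}
\begin{proof}
We use induction on the bound $e$ for the dimension, the case $e=0$ being clear. Let $H$ be a general hyperplane and $Q'(x)=Q(x)-Q(x-1)$, so that $P(E|_H)\le Q'$. By induction and (K) there is $n_1\ge0$, independent of $E$, such that either $h^0(E|_H(k))<Q'(k)$ for all $k\ge n_1$, or $P(E|_H)=Q'$ and $E|_H$ is $n_1$-regular.

Put $g(k)=h^0(E(k))-Q(k)$. The exact sequence
\[0\to H^0(E(k-1))\to H^0(E(k))\to H^0(E|_H(k))\]
shows that $g(k)\le g(k-1)$ for $k>n_1$. Suppose equality holds for some such $k$. Then we are in the second case and the restriction map is surjective in degree $k$. By regularity of $E|_H$ it is surjective in all higher degrees. So $g$ is constant from $k$ onwards, and its value is the negative constant $P(E)-Q$.

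Thus $g$ decreases strictly until it becomes negative. Its values have bounded denominators. Moreover $h^0(E(n_1))\le b\binom{n_1+e}{e}$, by the same exact sequence and induction. So $g$ becomes negative after a number of steps bounded independently of $E$.
\end{proof}

\begin{lemma}\label{size}
There is an integer $b$ with the following property. Suppose $P(F)=P$ and (\ref{below}) holds for all $d$ and all $A\subseteq F$ with $\dim A\le d$ and $\|F/A\|\le b$. Then $\|F\|\le b$, and $r_d(T_d(F))\le R_d$ for all $d$.
\end{lemma}
\begin{proof}
For $1\le d\le e$ choose $C_d>0$ greater than the coefficient of $x^{d-1}$ in $\Pi_d(\rho)$ for $\rho=0,\dots,R_d$. By (LS) there is an integer $b_d\geq0$ bounding the size of pure sheaves of dimension $d$ and multiplicity at most $R_d$ whose subsheaves have slope at most $C_d$. Let $b_0=R_0$ and $b=b_0+\dots+b_e$. Write $T_d=T_d(F)$.

We show by descending induction that $\|F/T_d\|\le\sum_{j>d}b_j$. This is trivial for $d=e$; assume it for some $d\ge0$. Then (\ref{below}) applies to $T_d$ and gives $r_d(T_d)\le R_d$. If $d=0$ this means $\|T_0\|\le b_0$, and we are done. If $d\ge1$, let $A$ be the term of the Harder--Narasimhan filtration such that $A/T_{d-1}$ is formed by the factors of dimension $d$ and slope greater than $C_d$. Then $\|T_d/A\|\le b_d$, so $\|F/A\|\le\sum_{j\ge d}b_j$ and (\ref{below}) applies to $A$. If $A\ne T_{d-1}$, the coefficient of $x^{d-1}$ in $P(A)$ exceeds $C_d$, which contradicts (\ref{below}). So $A=T_{d-1}$, and the induction is complete.
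\end{proof}

\subsection{Large subsheaves}
Fix $b$ as in Lemma \ref{size}, and let $\cB$ be the family of sheaves with Hilbert polynomial $P$ and size at most $b$. It is bounded by (K), and it contains every $F\le\tau$.

A nonzero subsheaf $A\subseteq F$ of dimension $d$ is \emph{saturated} if $T_{d-1}(F/A)=0$. Every nonzero subsheaf lies in a saturated one with the same dimension and multiplicity, its saturation. We call $A$ \emph{large} if it is saturated, $R_d>0$ and $p(A)\ge p_\beta$. Let $\cA(F)$ be the set consisting of the large subsheaves of $F$ and their subsheaves of colength one.

\begin{lemma}\label{large}
As $F$ runs over $\cB$, the sheaves $T_d(F)$ and the members of $\cA(F)$ form a bounded family. There is an integer $D\ge1$ such that each $\cA(F)$ lies in a finite union of quot schemes of $F$ of dimension at most $D$.
\end{lemma}
\begin{proof}
Kernels of surjections between members of bounded families are bounded. Suppose that $d\geq1$ and the sheaves $T_d(F)$ are bounded, as they are for $d=e$. If $A$ is $T_{d-1}(F)$ or a large subsheaf of dimension $d$, then $T_d(F)/A$ is zero, or pure of dimension $d$ with slope bounded above. So these $A$ are bounded by (G), and we may use descending induction on $d$. Subsheaves of $T_0(F)$ have bounded length, and subsheaves of colength one are kernels of surjections onto sheaves of length one. This proves the first claim.

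In particular only finitely many Hilbert polynomials occur. Choose a flat family containing all members of $\cB$, and let $D$ bound the dimensions of the corresponding relative quot schemes.
\end{proof}

From now on $n\gg0$ means that $n$ exceeds a bound depending only on $W$, $\cO(1)$ and $\tau$. We assume that the sheaves in Lemma \ref{large}, and all semistable sheaves with Hilbert polynomial $\rho p_i$ for $1\le\rho\le m_i$, are $n$-regular. When we compare polynomials taken from a finite set independent of $n$, we may assume that their values at $n$ compare in the same way.

\section{Flagged sheaves}\label{flagged}

\subsection{Semistability}
For $n\gg0$ put
\[N=P(n),\qquad N_i=P^{(i)}(n),\qquad u_i=P_i/P_i(n)\in\mathbb{Q}[x].\]
Then $0<u_1<\dots<u_s$, and $r_d(u_i)=1/p_i(n)$ if $P_i$ has degree $d$. Fix a set $J\subseteq\{1,\dots,N-1\}$ containing $N_1,\dots,N_{s-1}$, and a parameter $a\in\mathbb{Q}^J$ with $a_k>0$ whenever $k$ is not one of the $N_i$.

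Let $V$ be a vector space of dimension $N$. A flag of type $J$ in $V$ is a decreasing sequence $\Gamma$ of subspaces $\Gamma^k$ of codimension $k$, for $k\in J$; we set $\Gamma^0=V$ and $\Gamma^N=0$. For a subspace $V'\subseteq V$ let $c_k(V')$ be the dimension of its image in $V/\Gamma^k$, and let
\[\ell_i(V')=c_{N_i}(V')-c_{N_{i-1}}(V')=\dim\frac{V'\cap\Gamma^{N_{i-1}}}{V'\cap\Gamma^{N_i}}.\]
Note that $\ell_i(V')$ is non-decreasing in $V'$ and is at most $P_i(n)$. We define a polynomial
\begin{equation}\label{weight}
w(V')=\sum_{i=1}^s\ell_i(V')u_i=u_s\dim V'-\sum_{i=1}^{s-1}(u_{i+1}-u_i)\,c_{N_i}(V').
\end{equation}

Now let $q:V\otimes\cO(-n)\to F$ be a quotient with Hilbert polynomial $P$. We write $F_{V'}$ for the image of $V'\otimes\cO(-n)$, and for $A\subseteq F$ we write $V_A$ for the preimage of $H^0(A(n))$ in $V$. Put
\[\delta(V')=P(F_{V'})-w(V'),\qquad\eta(V')=\sum_{k\in J}a_k\Big(c_k(V')-\frac{k\dim V'}{N}\Big).\]
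Both vanish when $V'$ is $0$ or $V$.

\begin{defn}\label{ssdef}
The pair $(q,\Gamma)$ is \emph{semistable} if for every subspace $0\ne V'\subsetneq V$ either $\delta(V')>0$, or $\delta(V')=0$ and $\eta(V')\ge0$. It is \emph{stable} if moreover the last inequality is always strict.

A \emph{flagged sheaf} is an $n$-regular sheaf $F$ with Hilbert polynomial $P$ together with a flag $\Gamma$ of type $J$ in $H^0(F(n))$. It is (semi)stable if $(q,\Gamma)$ is, where $q$ is the evaluation map.
\end{defn}

The next result is the reason why our moduli spaces are projective. It applies to the whole quot scheme.

\begin{prop}\label{boundary}
Let $n\gg0$ and suppose that $(q,\Gamma)$ satisfies $\delta(V')\ge0$ for all $V'\subseteq V$. Then $F\le\tau$, the sheaf $F$ is $n$-regular, and $V\to H^0(F(n))$ is an isomorphism.
\end{prop}
\begin{proof}
Let $A\subseteq F$ have dimension at most $d$, and put $\rho=r_d(A)$. Then $w(V_A)\le P(F_{V_A})\le P(A)$. Hence $\ell_i(V_A)=0$ when $\deg P_i>d$, and
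\[\sum_{\deg P_i=d}\ell_i(V_A)/p_i(n)\le\rho.\]
The numbers $p_i(n)$ in this sum decrease with $i$. So subject to these conditions and $0\le\ell_i\le P_i(n)$, the sum $\sum\ell_i$ is greatest when $\ell_1,\ell_2,\dots$ are in turn made as large as possible. This gives
\begin{equation}\label{dimbound}
\dim V_A\le\Pi_d(\rho)(n).
\end{equation}
Taking $A=0$ and $d=0$ shows that $V\to H^0(F(n))$ is injective.

Suppose that $\|F/A\|\le b$ and (\ref{below}) fails for $A$. Then $P(F/A)<Q$, where $Q=P-\Pi_d(\rho)$ belongs to a finite set independent of $n$. By Lemma \ref{sections} we have $h^0((F/A)(n))<Q(n)$. But $V/V_A$ embeds in $H^0((F/A)(n))$, and it has dimension at least $Q(n)$ by (\ref{dimbound}). This contradiction shows that Lemma \ref{size} applies. Hence $F\in\cB$, so $F$ is $n$-regular and $V\cong H^0(F(n))$.

Finally suppose that (\ref{below}) fails for some $A$. We may assume that $d=\dim A$ and that $A$ is saturated. We have $\rho\le R_d$ by Lemma \ref{size}, so $P(A)>\Pi_d(\rho)\ge\rho p_\beta$ and $A$ is large. By Lemma \ref{large} and our choice of $n$ we get $\dim V_A=P(A,n)>\Pi_d(\rho)(n)$, contradicting (\ref{dimbound}).
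\end{proof}

\subsection{The moduli functor and the quotient}
A family of flagged sheaves over $S$ is a flat family $\cF$ of $n$-regular sheaves with Hilbert polynomial $P$, together with a flag of subbundles of type $J$ in $\pi_{S*}\cF(n)$. Let $\mathcal{M}^{J,a}(S)$ be the set of families of semistable flagged sheaves, up to isomorphism and twisting by line bundles on $S$. Let $\mathcal{M}^{J,a}_\tau$ be the subfunctor of families which have type $\tau$.

Given a semistable flagged sheaf, choose a maximal chain $0=V^{[0]}\subsetneq\dots\subsetneq V^{[l]}=V$ of subspaces on which $\delta$ and $\eta$ vanish. The associated graded object is the quotient
\[\bigoplus_j(V^{[j]}/V^{[j-1]})\otimes\cO(-n)\to\bigoplus_jF_{V^{[j]}}/F_{V^{[j-1]}}\]
with the induced flag. The next proof shows that it is a semistable flagged sheaf which, up to isomorphism, does not depend on the chain. Two semistable flagged sheaves are \emph{S-equivalent} if their graded objects are isomorphic.

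\begin{thm}\label{git}
For $n\gg0$ and any $J$ and $a$ as above, $\mathcal{M}^{J,a}$ is corepresented by a projective scheme $M^{J,a}$ whose points are the S-equivalence classes of semistable flagged sheaves. The functor $\mathcal{M}^{J,a}_\tau$ is corepresented by a closed subscheme $M^{J,a}_\tau$. If $1\in J$ and all semistable flagged sheaves are stable, then these schemes represent the two functors.
\end{thm}
\begin{proof}
Let $X$ be the product of $\Quot(V\otimes\cO(-n),P)$ with the variety of flags of type $J$ in $V$. As $q$ and $V'$ vary, the sheaves $F_{V'}$ and the kernels of $V'\otimes\cO(-n)\to F_{V'}$ form a bounded family. So $(\delta,\eta)$ takes finitely many values. Moreover, for $m\gg n$ every $F_{V'}$ is $m$-regular and $V'\otimes H^0(\cO(m-n))$ surjects onto $H^0(F_{V'}(m))$. Choose such an $m$, and then a small rational $\epsilon>0$, so that
\begin{equation}\label{king}
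\delta(V')(m)+\epsilon\,\eta(V')
\end{equation}
always has the sign of $\delta(V')$ if $\delta(V')\ne0$. Put $\chi_k=u_{i+1}(m)-u_i(m)+\epsilon a_k$ if $k=N_i$, and $\chi_k=\epsilon a_k$ for the other $k\in J$. We may assume that every $\chi_k$ is positive, and that Grothendieck's map embeds $X$ as a closed subscheme of the product of Grassmannians of quotients
\[Y=\mathrm{Gr}(V\otimes H^0(\cO(m-n)),P(m))\times\prod_{k\in J}\mathrm{Gr}(V,k).\]

Consider the quiver whose representations consist of linear maps $V\otimes H^0(\cO(m-n))\to U$ and $V\to U_k$ for $k\in J$. We take $\dim U=P(m)$ and $\dim U_k=k$. For a subrepresentation $(V',U',U'_k)$ put
\[\chi=\dim U'+\sum_{k\in J}\chi_k\dim U'_k-\Big(u_s(m)+\frac{\epsilon}{N}\sum_{k\in J}ka_k\Big)\dim V'.\]
This vanishes on the whole representation. The quiver has no oriented cycles, so by King's theorem \cite{king} the semistable representations, those with $\chi\ge0$ on all subrepresentations, have a projective good quotient. Two of them have the same image if and only if they have the same Jordan--H\"older factors. The stable representations have closed orbits in the semistable set and only scalar automorphisms.

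As the $\chi_k$ are positive, the maps in a semistable representation are surjective. Dividing by the free action of $\mathrm{GL}(U)\times\prod\mathrm{GL}(U_k)$, we obtain an open subset $Y^{ss}\subseteq Y$ with a projective good quotient by $\mathrm{GL}(V)$. For the same reason, (semi)stability need only be tested on subrepresentations generated by a subspace $V'$, and every term of a Jordan--H\"older filtration is of this form. At a point of $X$ the value of $\chi$ on such a subrepresentation is (\ref{king}), by (\ref{weight}). Hence on $X$ King's notions of semistability, stability and associated graded object agree with ours.

Since we are in characteristic zero, the closed invariant subscheme $X^{ss}=X\cap Y^{ss}$ has a good quotient $M^{J,a}$ which is closed in the quotient of $Y^{ss}$. By Proposition \ref{boundary}, $X^{ss}$ is the scheme parametrising semistable flagged sheaves with an isomorphism $V\cong H^0(F(n))$. Such an isomorphism exists locally on the base of any family and is unique up to $\mathrm{GL}(V)$. So the categorical quotient $M^{J,a}$ corepresents $\mathcal{M}^{J,a}$ (cf.\ \cite{hl}, Lemma 4.3.1). The same argument applies to the closed invariant subscheme $X^{ss}_\tau$ given by Proposition \ref{boundary} and Corollary \ref{closed}.

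Under the last hypothesis, $X^{ss}\to M^{J,a}$ is a principal $\mathrm{PGL}(V)$-bundle by Luna's slice theorem (cf.\ \cite{hl}, Corollary 4.3.5). Twist the universal family on $X^{ss}$ by the inverse of the line bundle $V/\Gamma^1$. The scalars act trivially on the result, so it descends, and $M^{J,a}$ parametrises stable families with a trivialisation of $\pi_{S*}\cF(n)/\Gamma^1$. Each class in $\mathcal{M}^{J,a}(S)$ has exactly one such representative up to isomorphism, so the functor is represented. The same holds for $\mathcal{M}^{J,a}_\tau$.
\end{proof}

\section{General flags}\label{generalflags}

In this section we prove a converse to Proposition \ref{boundary}. Fix $n\gg0$ and a sheaf $F\le\tau$, and let $V=H^0(F(n))$. No flag is transverse to every subspace of $V$. However the subspaces which matter move in families of dimension at most $D$, and $D$ does not depend on $n$.

For a complete flag $\Gamma$ and a subspace $V'$ of dimension $v$, we measure the failure of transversality by
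\[t_k(V')=\min(k,v)-c_k(V')\ge0.\]

\begin{lemma}\label{transverse}
A general complete flag in $V$ has the following properties.
\begin{enumerate}
\item[(a)] If $A\in\cA(F)$ then $\sum_kt_k(V_A)\le D$, and $t_k(V_A)=0$ whenever $|k-\dim V_A|\ge D$.
\item[(b)] If $A=T_d(F)$ for some $d$, or $P(A)=P^{(i)}$ for some $i$, then $t_k(V_A)=0$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $V'$. The flags for which $c_k(V')$ jumps at $k_1<\dots<k_v$ form a locally closed subset of the flag variety. Its codimension is that of the corresponding Schubert cell in the Grassmannian, namely $\sum_j(k_j-j)=\sum_kt_k(V')$. The members of $\cA(F)$ are $n$-regular, so by Lemma \ref{large} the subspaces $V_A$ lie in a constructible subset of dimension at most $D$ in the Grassmannians of $V$. Hence the flags with $\sum_kt_k(V_A)>D$ for some $A\in\cA(F)$ lie in a proper closed subset.

The sequence $t_k(V')$ is non-decreasing for $k\le v$ and non-increasing for $k\ge v$. So if $t_k(V')>0$ then $\sum_jt_j(V')>|k-v|$, which completes the proof of (a). By Lemma \ref{vertex}, part (b) concerns only finitely many subspaces, and so it holds for a general flag.
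\end{proof}

\begin{prop}\label{general}
Let $\Gamma$ be as in Lemma \ref{transverse}. Then $\delta(V')\ge0$ for every nonzero $V'\subseteq V$. If $\delta(V')=0$, then $V'=V_A$ for a large subsheaf $A$, and $t_{N_i}(V')=0$ for all $i$.
\end{prop}
\begin{proof}
Let $F_{V'}$ have dimension $d$, multiplicity $\rho$ and saturation $A$. Since $F\le\tau$ we have $1\le\rho\le R_d$, so $\tau$ has terms $P_\alpha,\dots,P_\beta$ of degree $d$. We also have $P(T_d(F))\le P^{(\beta)}$, so $V_{T_d(F)}$ has dimension at most $N_\beta$. By (b) it meets $\Gamma^{N_\beta}$ only in $0$, and so do its subspaces $V'\subseteq V_A$. Therefore $w(V')$ and $w(V_A)$ have degree at most $d$, and
\[\omega(V'):=r_d(w(V'))=\sum_{i=\alpha}^\beta\frac{\ell_i(V')}{p_i(n)}\le\omega(V_A).\]
If $\omega(V')<\rho$ then $\delta(V')>0$. So we may assume that
\begin{equation}\label{assume}
\omega(V_A)\ge\omega(V')\ge\rho.
\end{equation}

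If $d=0$ then $\alpha=\beta=1$ and $p_1=u_1=1$, and $A=F_{V'}$ is large. Here (\ref{assume}) says $\dim V'\ge\rho=\dim V_A$. So $V'=V_A$ and $\delta(V')=0$, and all $t_{N_i}(V')$ vanish because $V'\cap\Gamma^{N_1}=0$. From now on let $d\ge1$.

\emph{Step 1: $A$ is large.} Otherwise $P(A)<\rho p_\beta$. As $\|A\|\le\|F\|\le b$, Lemma \ref{sections} gives
\[\omega(V_A)\le h^0(A(n))/p_\beta(n)<\rho,\]
contrary to (\ref{assume}).

It follows that $P(A)$ lies in a finite set independent of $n$, and that $v=\dim V_A$ equals $P(A,n)$. The polynomial $P(A)-P^{(\alpha-1)}$ is positive of degree $d\ge1$, so
\begin{equation}\label{far}
v-N_{\alpha-1}>D.
\end{equation}
Thus $t_{N_{\alpha-1}}(V_A)=0$ by (a). We have already seen that $v\le N_\beta$ and $t_{N_\beta}(V_A)=0$.

\emph{Step 2: $P(A)=\Pi_d(\rho)$.} Define $\rho_0\in[0,R_d]$ by $\Pi_d(\rho_0)(n)=v$. Substituting $c_k=\min(k,v)-t_k$ in the definition of $\ell_i$ and using (a), we find
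\[\omega(V_A)=\rho_0+\sum_{i=\alpha}^{\beta-1}t_{N_i}(V_A)\Big(\frac1{p_{i+1}(n)}-\frac1{p_i(n)}\Big)\le\rho_0+D\Big(\frac1{p_\beta(n)}-\frac1{p_\alpha(n)}\Big).\]
We know that $P(A)\le\Pi_d(\rho)$; suppose the inequality is strict. As only finitely many polynomials are involved, $\Pi_d(\rho)(n)-v\ge\gamma$ for a constant $\gamma>0$ independent of $n$, $F$ and $A$. The slopes of $\Pi_d(\cdot)(n)$ are at most $p_\alpha(n)$, so $\rho-\rho_0\ge\gamma/p_\alpha(n)$. Hence
\[p_\alpha(n)\big(\rho-\omega(V_A)\big)\ge\gamma-D\Big(\frac{p_\alpha(n)}{p_\beta(n)}-1\Big).\]
The right hand side is positive for $n\gg0$, because $p_\alpha$ and $p_\beta$ have the same leading term. This contradicts (\ref{assume}).

\emph{Step 3: $t_{N_i}(V_A)=0$ for all $i$.} If $P(A)$ is a vertex of $\Pi$, this is (b). Otherwise $P(A)$ lies in the interior of an edge of degree $d\geq1$, so every $P(A)-P^{(i)}$ is non-constant. Then $|v-N_i|\ge D$ for $n\gg0$, and (a) applies.

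It follows that $w(V_A)$ is the point of $\Pi$ whose value at $n$ is $v$; that is, $w(V_A)=P(A)$. In particular $\omega(V_A)=\rho$.

\emph{Step 4: $F_{V'}=A$.} Equality now holds throughout (\ref{assume}), so $\ell_i(V')=\ell_i(V_A)$ for all $i\ge\alpha$. Hence $V'$ contains $V_A\cap\Gamma^{N_{\alpha-1}}$, which has dimension $v-N_{\alpha-1}$. If $F_{V'}\ne A$, then $F_{V'}$ lies in a subsheaf $A'\subset A$ of colength one. We have $A'\in\cA(F)$, so $\dim V_{A'}=v-1$. By (\ref{far}) and (a), $V_{A'}\cap\Gamma^{N_{\alpha-1}}$ has dimension $v-1-N_{\alpha-1}$. This is impossible, as $V'\subseteq V_{A'}$.

We conclude that $\delta(V')=w(V_A)-w(V')\ge0$, with equality only if $V'=V_A$.
\end{proof}

\section{$n$-rigidified sheaves}\label{rigidified}

Let $F$ have type $\tau$, and put $V=H^0(F(n))$ and $V^{(i)}=H^0(F^{(i)}(n))$. An $n$-rigidification of $F$ (\cite{hk}, Definition 7.1) amounts to a decomposition $V=V_1\oplus\dots\oplus V_s$ with $V^{(i)}=V_1\oplus\dots\oplus V_i$. Setting $\Gamma^{N_i}=\bigoplus_{j>i}V_j$, we see that this is the same as a flag of type $\{N_1,\dots,N_{s-1}\}$ with $V=V^{(i)}\oplus\Gamma^{N_i}$ for all $i$. The same is true in families of type $\tau$, with direct images in place of spaces of sections.

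For $\theta\in\mathbb{Q}^s$ we put $\theta'_i=\theta_i-\sum_j\theta_jP_j(n)/N$.

\begin{defn}\label{rigdef}
A subsheaf $F'$ of an $n$-rigidified sheaf $F$ is a \emph{rigidified subsheaf} if
\begin{enumerate}
\item[(i)] each $F'_i=(F'\cap F^{(i)})/(F'\cap F^{(i-1)})$ is zero or has reduced Hilbert polynomial $p_i$, and
\item[(ii)] $H^0(F'(n))$ is the direct sum of its intersections with the $V_i$.
\end{enumerate}
The $n$-rigidified sheaf is \emph{$\theta$-semistable} if $\sum_i\theta'_iP(F'_i,n)\ge0$ for all proper nonzero rigidified subsheaves. It is \emph{$\theta$-stable} if these inequalities are strict.
\end{defn}

\begin{lemma}\label{opposite}
Let $n\gg0$ and let $(F,\Gamma)$ be a flagged sheaf with $F$ of type $\tau$. Then $\delta\ge0$ on all subspaces if and only if the $\Gamma^{N_i}$ define an $n$-rigidification. In that case $\delta(V')=0$ if and only if $V'=H^0(F'(n))$ for a rigidified subsheaf $F'$, and then $\ell_i(V')=P(F'_i,n)$.
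\end{lemma}
\begin{proof}
Since $c_{N_j}(V^{(i)})\le\min(N_i,N_j)$, formula (\ref{weight}) gives $w(V^{(i)})\ge P^{(i)}$, with strict inequality unless $c_{N_i}(V^{(i)})=N_i$. So $\delta(V^{(i)})\ge0$ implies $V=V^{(i)}\oplus\Gamma^{N_i}$.

Conversely, suppose that we have an $n$-rigidification. Given $V'$, let $F'=F_{V'}$ and let $v_i$ be the dimension of
\[(V'\cap V^{(i)})/(V'\cap V^{(i-1)})\subseteq H^0(F'_i(n)).\]
We have $c_{N_i}(V')\ge\dim(V'\cap V^{(i)})=v_1+\dots+v_i$. Equality holds if and only if $V'$ is the sum of its intersections with $V^{(i)}$ and $\Gamma^{N_i}$. So $w(V')\le\sum v_iu_i$ by (\ref{weight}), with equality if and only if $V'=\bigoplus(V'\cap V_i)$.

We claim that $v_iu_i\le P(F'_i)$. This is trivial if $F'_i=0$; otherwise let $\rho$ be its multiplicity. As $F_i$ is semistable, $P(F'_i)\le\rho p_i$. If this inequality is strict, then $v_i<\rho p_i(n)$ by Lemma \ref{sections}, which applies because $\|F'_i\|\le\|F_i\|$ is bounded. Comparing leading coefficients then gives $v_iu_i<P(F'_i)$. If $P(F'_i)=\rho p_i$, then $F'_i$ is semistable and hence $n$-regular. So $v_iu_i\le P(F'_i)$, with equality if and only if $v_i=h^0(F'_i(n))$.

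Summing over $i$ gives $\delta(V')\ge0$. If equality holds, then $F'$ satisfies (i) and
\[\dim V'=\sum_i h^0(F'_i(n))\ge h^0(F'(n)).\]
So $V'=H^0(F'(n))$ and $F'$ is a rigidified subsheaf. Conversely a rigidified subsheaf $F'$ is $n$-regular, so it is generated by $V'=H^0(F'(n))$. We then have $\ell_i(V')=P(F'_i,n)$ and $w(V')=P(F')$.
\end{proof}

\begin{thm}\label{rigthm}
Let $n\gg0$. For every $\theta\in\mathbb{Q}^s$, the functor of $n$-rigidified sheaves of type $\tau$ which are $\theta$-semistable in the sense of Definition \ref{rigdef} is corepresented by a projective scheme $M^\theta_\tau$, whose points are the S-equivalence classes. If $s\ge2$ and
\begin{equation}\label{cone}
\sum_{j\le i}\theta'_jP_j(n)>0\qquad\text{for }0<i<s,
\end{equation}
then every sheaf of type $\tau$ has a $\theta$-stable $n$-rigidification. If (\ref{cone}) fails, then none has.
\end{thm}
\begin{proof}
Take $J=\{N_1,\dots,N_{s-1}\}$ and $a_{N_i}=\theta_i-\theta_{i+1}$. Summation by parts and the relation $\sum\theta'_iP_i(n)=0$ give $\eta(V')=\sum_i\theta'_i\ell_i(V')$. By Lemma \ref{opposite} the functor in question is $\mathcal{M}^{J,a}_\tau$, so the first statement follows from Theorem \ref{git}.

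Let $F$ have type $\tau$, and give it the flag of type $J$ induced by a general complete flag. By Proposition \ref{general} we have $\delta\ge0$. Moreover if $\delta(V')=0$ and $v=\dim V'$, then $c_{N_i}(V')=\min(N_i,v)$ for all $i$. In that case $\eta(V')$ is the value at $v$ of the piecewise linear function which takes the value $\sum_{j\le i}\theta'_jP_j(n)$ at $N_i$. If $s\geq2$ and (\ref{cone}) holds, this is positive for $0<v<N$. The last statement holds because each $F^{(i)}$ is a rigidified subsheaf.
\end{proof}

\begin{rmk}
In \cite{hk}, Definition 8.5, $\theta$-semistability is a property of the sheaf alone. The inequality is imposed on every $F'$ such that $F'$ and $F/F'$ are $\tau$-compatible, meaning that their Harder--Narasimhan factors have reduced polynomials among the $p_i$. Rigidified subsheaves are of this kind. So for $n$ large in terms of $\theta$, all the objects considered there occur in $M^\theta_\tau$.

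The two notions differ. In the proof of \cite{hk}, Proposition 8.14, the one-parameter subgroup attached to $F'$ can be chosen in $\prod\mathrm{GL}(V_i)$ only when Definition \ref{rigdef}(ii) holds. The following example shows that \cite{hk}, Theorem 8.20 does not hold with the original definition.
\end{rmk}

\begin{ex}\label{counter}
Let $W=\mathbb{P}^2$, $P_1=P(\cO)$, $P_2=P_1-1$ and $\theta_1>\theta_2$. A sheaf of type $\tau$ is an extension
\[0\to\cO\to F\to I_x\to0,\]
where $I_x$ is the ideal sheaf of a point. We have $\Ext^1(I_x,\cO)\cong H^1(I_x(-3))^*\cong\mathbb{C}$, and the non-split extension is locally free by Serre's construction. A subsheaf tested in \cite{hk} is either $F^{(1)}=\cO$, which satisfies the strict inequality, or the kernel of a surjection $F\to\cO$, which violates it. Such a surjection cannot factor through $I_x$, so it splits the extension. Thus $F$ is $\theta$-semistable in the sense of \cite{hk} if and only if it is locally free, and then all its $n$-rigidifications are $\theta$-stable.

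It follows that the functor of \cite{hk} is corepresented by the open subscheme $M^\circ$ of the stable locus of $M^\theta_\tau$ on which $F$ is locally free. Consider the family of extensions parametrised by the line $\Ext^1(I_x,\cO)$. By Theorem \ref{rigthm} its central member $\cO\oplus I_x$ has a $\theta$-stable $n$-rigidification, and this extends over the affine line. So $M^\circ$ is not closed in $M^\theta_\tau$, and hence is not projective, for all $n\gg0$.
\end{ex}

\section{Fine moduli spaces of flagged unstable sheaves}\label{moduli}

Let $\Coh$ be the stack of sheaves on $W$ with Hilbert polynomial $P$. Let $\Coh^{\le\tau}$ be the substack of families whose members are $\le\tau$, and $\Coh^\tau$ the substack of families of type $\tau$.

\subsection{Complete flags}
We now take $J=\{1,\dots,N-1\}$, and use Definition \ref{ssdef} with
\[a_1=\tfrac32,\qquad a_2=\dots=a_{N-1}=1.\]

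\begin{thm}\label{main}
Let $W$ be a complex projective scheme and let $\tau$ be the Harder--Narasimhan type of a sheaf of positive dimension on $W$, not necessarily pure. For $n\gg0$ the following hold.
\begin{enumerate}
\item[(i)] Every semistable flagged sheaf is stable, and the functor of stable flagged sheaves is represented by a projective scheme $M$.
\item[(ii)] A sheaf $F$ admits a stable flag if and only if $F\le\tau$. The substack $\Coh^{\le\tau}$ is open in $\Coh$, and the universal family defines a smooth surjective morphism $M\to\Coh^{\le\tau}$ with irreducible fibres of dimension $\binom N2+1$.
\item[(iii)] The functor of stable flagged sheaves of type $\tau$ is represented by a closed subscheme $M_\tau\subseteq M$, on which the subspaces $\Gamma^{N_i}$ define an $n$-rigidification. The morphism $M_\tau\to\Coh^\tau$ is smooth and surjective.
\end{enumerate}
\end{thm}
\begin{proof}
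Let $V'\subset V$ have dimension $v$ with $0<v<N$. Then
\[2\eta(V')=\Big(2\sum_{k=1}^{N-1}c_k(V')-v(N-1)\Big)+c_1(V')-\frac vN\]
is not an integer, so $\eta(V')\ne0$. Hence semistability implies stability, and (i) follows from Theorem \ref{git}.

If $F$ admits a stable flag then $F\le\tau$ by Proposition \ref{boundary}. Conversely let $F\le\tau$, so that $F$ is $n$-regular, and choose $\Gamma$ as in Lemma \ref{transverse}. By Proposition \ref{general} we have $\delta(V')\ge0$, and equality implies that $V'=V_A$ for a large subsheaf $A$. In that case $\sum_kt_k(V')\le D$. Since $1\le a_k\le2$ and $\min(k,v)\geq kv/N$, we get
\[\eta(V')\ge\sum_{k=1}^{N-1}\Big(\min(k,v)-\frac{kv}N\Big)-2D=\frac{v(N-v)}2-2D\ge\frac{N-1}2-2D.\]
This is positive for $n\gg0$, because $N=P(n)$ tends to infinity while $D$ is fixed. So $(F,\Gamma)$ is stable.

We normalise the universal family as in the proof of Theorem \ref{git}. Let $S\to\Coh$ be given by a family $\cF$, and let $S^\circ\subseteq S$ be the open subscheme over which $\cF$ is $n$-regular. Then $M\times_{\Coh}S$ parametrises stable flags in the fibres of $\pi_{S^\circ*}\cF(n)$, together with a nonzero vector in the quotient by $\Gamma^1$. Stability is open, by the proof of Theorem \ref{git}. So this is an open subscheme of a $\mathbb{C}^*$-bundle over the flag bundle on $S^\circ$. Hence $M\to\Coh$ is smooth with fibres as stated. Its image is open, and we have just identified it with $\Coh^{\le\tau}$. This proves (ii).

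By Corollary \ref{closed} and Theorem \ref{git}, the functor in (iii) is represented by the closed subscheme $M_\tau=M\times_{\Coh^{\le\tau}}\Coh^\tau$. So (iii) follows from (ii) and Lemma \ref{opposite}.
\end{proof}

Every sheaf lies on its own polygon, so the open substacks $\Coh^{\le\tau}$ cover $\Coh$. Finitely many of them suffice for a bounded family, and we obtain the following.

\begin{cor}
For every bounded family of sheaves of positive dimension on $W$ there is a flat family over a projective scheme which contains all of its members and is versal at every point.
\end{cor}

\begin{rmk}
The assumption $e\ge1$ in Theorem \ref{main} is necessary. Any flag in $H^0(\cO_x\oplus\cO_x)$ is preserved by a non-scalar automorphism, and so cannot be stable.
\end{rmk}

\subsection{The number of extra parameters}\label{params}
The extra data cannot simply be forgotten, even for sheaves which are $\theta$-stable in the sense of \cite{hk}. The obstruction is the familiar jumping of $\Hom(F_2,F_1)$, which is the reason for the further stratification in \cite{jackson,qiao}.

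\begin{ex}\label{nonsep}
Let $W$ be a smooth curve of genus $g\ge3$, let $\tau$ be the type of a sum of line bundles of degrees $1$ and $0$, and let $\theta_1>\theta_2$. As in Example \ref{counter}, every non-split extension $0\to L\to F\to\cO\to0$ with $\deg L=1$ is $\theta$-stable in the sense of \cite{hk}.

Choose a family $\mathcal{L}$ of line bundles of degree $1$ over a smooth affine curve $S$, in which only the member at one point $o$ has a section. The sheaf $R^1\pi_{S*}\mathcal{L}$ commutes with base change. Its fibre has dimension $g-1$ at $o$ and $g-2$ elsewhere. After shrinking $S$, it is therefore the sum of $\cO_S^{g-2}$ and a nonzero cyclic torsion module supported at $o$. Let $\xi$ be a basis element of the first summand and $\zeta$ a generator of the second.

The classes $\xi$ and $\xi+\zeta$ define families of non-split extensions which are isomorphic away from $o$. At $o$ the classes are not proportional, so the two bundles are not isomorphic. Hence no natural transformation from the functor of $\theta$-stable sheaves of type $\tau$ to a separated scheme is injective on points.
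\end{ex}

We can nevertheless reduce the extra parameters to a number which is independent of $n$ and is best possible.

\begin{thm}\label{optimal}
Let $\cX$ be $\Coh^{\le\tau}$ or $\Coh^\tau$, and let $h$ be the maximum of $\dim\End(F)$ for $F$ in $\cX$. Then there is a projective scheme $Z$ with a flat surjective morphism $Z\to\cX$ of relative dimension $h$. In the corresponding family each $F$ in $\cX$ occurs along a locus of dimension $h-\dim\End(F)$. Every surjective morphism from a scheme to $\cX$ has a fibre of dimension at least $h$.
\end{thm}
\begin{proof}
For a morphism $Z\to\cX$ given by a family $\cF$, the fibre $Z_F$ over $F$ parametrises points $z\in Z$ with an isomorphism $\cF_z\cong F$. The non-empty fibres of $Z_F\to Z$ are copies of $\Aut(F)$, which has dimension $\dim\End(F)$. This proves the last statement, and shows that the second follows from the first.

Let $M_0\subseteq\mathbb{P}^K$ be $M$ or $M_\tau$, as appropriate. Suppose $Z\subseteq M_0$ is a closed subscheme such that $Z\to\cX$ is flat and surjective, with Cohen--Macaulay fibres of pure dimension $f$. By Theorem \ref{main} we may start with $Z=M_0$. It suffices to show that if $f>h$, then the intersection of $Z$ with a general hypersurface of degree $l>\dim M_0$ has the same properties with $f-1$ in place of $f$.

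First let $C\subset\mathbb{P}^K$ be an irreducible locally closed curve. The restrictions to $C$ of the forms of degree $l$ form a space of dimension at least $l+1$. A form with no zero on $C$ has only finitely many possible divisors on the normalisation of $\overline{C}$, so its restriction lies on one of finitely many lines. Hence the forms which vanish identically or nowhere on $C$ lie in a subset of codimension at least $l$.

Call a form \emph{bad} for $F$ if its zero locus in $Z_F$ is empty or has dimension $f$. Since $f>h$, the image in $Z$ of each irreducible component of $Z_F$ contains a locally closed curve. So the forms which are bad for $F$ have codimension at least $l$. The pairs consisting of a point of $M_0$ and a form which is bad for the corresponding sheaf make up a constructible set. As $l>\dim M_0$, this set does not dominate the space of forms.

Every sheaf in $\cX$ occurs in $M_0$, so a general form is bad for no $F$. It is then a non-zero-divisor on each Cohen--Macaulay scheme $Z_F$, and its zero scheme there is non-empty and Cohen--Macaulay of pure dimension $f-1$. By the local criterion for flatness, its zero scheme in $Z$ is flat over $\cX$.
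\end{proof}

\begin{rmk}
In Theorem \ref{optimal} flat cannot be replaced by smooth. Let $W$ be a K3 surface whose Picard group is generated by a hyperplane class $H$ with $H^2=8$, and let $\tau$ be the semistable type with Mukai vector $(2,H,2)$. All these sheaves are stable, so $h=1$. Their moduli space $M'$ is a K3 surface \cite{mukai} and carries no universal sheaf \cite{caldararu}. If a projective scheme $Z$ were smooth and surjective of relative dimension $1$ over $\cX$, it would be a finite \'etale cover of $M'$. As $M'$ is simply connected, this cover would have a section, giving a universal sheaf.
\end{rmk}

\end{document}
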